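\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ww}{\omega}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ch}{\widehat{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cliff}{Cliff}
\DeclareMathOperator{\im}{im}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Noether and Petri Theorems without the Gorenstein Hypothesis}
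\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a connected reduced projective curve, with arbitrary singularities, whose dualizing sheaf $\ww$ is ample. We prove that the maps $\Sym^nH^0(\ww)\to H^0(\ww^n)$ are all surjective if and only if $H^0(\ww)$ embeds the blowup of $C$ along $\ww$. We also prove that the maps to $H^0(\Sym^n\ww)$, torsion included, are all surjective if and only if $C$ is $3$-connected and is neither hyperelliptic nor rational nearly normal. For integral curves we then count the minimal generators of degree at least three of the ideal of the canonical model, which extends Petri's Theorem to all of them.
\end{abstract}

\maketitle

\section*{Introduction}

Two classical theorems describe the canonical ring of a smooth nonhyperelliptic curve of genus $g\geq4$. Max Noether's says that it is generated in degree one. The one of Enriques, Babbage and Petri says that its relations are generated by quadrics, except for trigonal curves and plane quintics, which need $g-3$ cubics as well. Green \cite{Gr} recast both as the first two cases of his conjecture on Koszul cohomology.

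\medskip
Much of this survives as long as the dualizing sheaf $\ww$ is invertible. Schreyer \cite{Sc} carried Petri's analysis over to singular, possibly reducible, canonical curves with a simple $(g-2)$-secant. Catanese, Franciosi, Hulek and Reid \cite{CFHR} showed that $\ww$ is very ample on a $3$-connected nonhyperelliptic Gorenstein curve. Franciosi and Tenni \cite[Thm.~3.3]{FT} proved Noether's statement for such a curve if it is reduced with planar singularities or lies on a smooth surface.

\medskip
For an integral curve $C$ which is not Gorenstein, one works with Rosenlicht's canonical model $C'\subset\pp^{g-1}$ \cite{R,KM} and with the sheaves $\ww^n:=\Sym^n\ww/\text{torsion}$. After partial results in \cite{Mt,CFM}, Gagliardi and Martins \cite{GM} proved that $\Sym^nH^0(\ww)\to H^0(\ww^n)$ is onto whenever $C$ is integral and nonhyperelliptic. Less is known about the relations. Feital, Galdino, Martins and Souza \cite{FGMS} proposed an Enriques--Babbage statement for linearly normal $C'$ and addressed it for unicuspidal monomial curves. They ask whether it holds in general, what happens if $C'$ is not linearly normal, and which curves have Clifford index one.

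\medskip
Our first result improves the theorem of \cite{GM} in two ways: the curve may be reducible, and the torsion need not be discarded. Set
\[
\pp(\ww):=\Proj\big(\textstyle\bigoplus\Sym^n\ww\big),\qquad \ch:=\Proj\big(\bigoplus\ww^n\big).
\]
The remaining terms are recalled in Section \ref{setup}. The ground field is algebraically closed of any characteristic.

\begin{main}\label{T1}
Let $C$ be a connected reduced projective curve of arithmetic genus $g\geq2$ with $\ww$ ample.
\begin{enumerate}[\rm(A)]
\item The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Sym^nH^0(\ww)\to H^0(\Sym^n\ww)$ is surjective for every $n\geq1$;
\item $H^0(\ww)$ embeds $\pp(\ww)$ in $\pp^{g-1}$;
\item $C$ is $3$-connected, and is neither hyperelliptic nor rational nearly normal.
\end{enumerate}
\item The maps $\Sym^nH^0(\ww)\to H^0(\ww^n)$ are surjective for every $n\geq1$ if and only if $H^0(\ww)$ embeds $\ch$ in $\pp^{g-1}$. This is the case for every $3$-connected nonhyperelliptic curve.
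\end{enumerate}
\end{main}

An integral curve is $3$-connected and has $\ww$ ample, so the last sentence contains the theorem of \cite{GM}, which we do not use. Ampleness is needed only to pass from surjectivity to the other conditions. It cannot be dropped there, since inserting a smooth rational component at a node does not change the canonical ring. Reducedness cannot be dropped either: \cite[Sec.~3]{FT} exhibits a double curve with $\ww$ very ample for which Noether's statement fails.

\medskip
Our second result describes the kernel of the maps in (B). Let $\cT_n$ be the torsion of $\Sym^n\ww_P$, and set
\[
\eps_n(P):=\dim\,(\cT_n/\ww_P\cT_{n-1}).
\]
This is the length of the module of effective $n$-relations, in the sense of \cite{PV}, of the Rees algebra of $\ww_P$. It depends only on $\oo_P$ and vanishes if $P$ is Gorenstein. Call an integral curve \emph{exceptional} if it is a plane quintic, or if it is trigonal and all its points have Cohen--Macaulay type at most $2$.

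\begin{main}\label{T2}
Let $C$ be an integral nonhyperelliptic projective curve of arithmetic genus $g\geq4$, and let $I$ be the homogeneous ideal of $C'$. For $n\geq3$, the number of minimal generators of $I$ of degree $n$ is
\[
\sum_{P\in C}\eps_n(P)\;+\;\begin{cases}g-3&\text{if $n=3$ and $C$ is exceptional,}\\ 0&\text{otherwise.}\end{cases}
\]
In particular, $I$ is generated by quadrics if and only if $\eps_n(P)=0$ for all $P$ and all $n\geq3$, and $C$ is neither a plane quintic nor a trigonal Gorenstein curve.
\end{main}

The statement proposed in \cite{FGMS} follows (Corollary \ref{almost}). In general cubics do not suffice, and generators of degree $g-1$ occur (Example \ref{example}).

\medskip
We follow the route Green took for smooth curves: dualize, and study long linear syzygies. The main new point is a form of his duality which holds when $\ww$ is not invertible (Lemma \ref{duality}). It splits Koszul cohomology into a local part and a global part, and it replaces the semigroup arguments of \cite{Mt,CFM,GM}. We combine it with a theorem of Ghezzi \cite{Gh} to prove Theorem \ref{T1} in Section \ref{noether}, and with a variant of Green's $K_{p,1}$ Theorem to prove Theorem \ref{T2} in Section \ref{petri}. In Section \ref{clifford} we characterize the integral curves of Clifford index one, and show that Green's conjecture at levels zero and one holds for all integral curves once $\ww^n$ is replaced by $\Sym^n\ww$.

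\section{Setup}\label{setup}

\subsection{Dualizing Sheaves and Canonical Models}

A \emph{curve} is a connected reduced projective scheme $C$ of pure dimension one over an algebraically closed field $k$, of arithmetic genus $g\geq2$. We write $\oo=\oo_C$, $V=H^0(\ww)$ and $S=\Sym V$. The \emph{type} of $P\in C$ is $\tau_P:=\dim\ww\otimes k(P)$, so $P$ is Gorenstein if and only if $\tau_P=1$.

We use the following standard facts freely (see \cite[Sec.~3.3]{BH} for the local ones). We have $\mathcal{H}om(\ww,\ww)=\oo$, and $\Hom(F,\ww)=H^1(F)^*$ for every coherent $F$. If $F$ is torsion free, then $\mathcal{E}xt^1(F,\ww)=0$. For a fractional ideal $A$, we view $A^\dagger:=\mathcal{H}om(A,\ww)$ as the sheaf of rational sections $w$ of $\ww$ with $wA\subset\ww$. This duality is involutive, reverses inclusions and preserves colengths, and $h^i(A^\dagger)=h^{1-i}(A)$. We set $\deg A:=\chi(A)-\chi(\oo)$.

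\medskip
Consider the graded algebras
\[
\cS:=\textstyle\bigoplus_{n\geq0}\Sym^n\ww,\qquad \cR:=\bigoplus_{n\geq0}\ww^n.
\]
The blowup $\ch=\Proj\cR$ is reduced, and is finite and birational over $C$. It is a closed subscheme of $\pp(\ww)=\Proj\cS$, whose other irreducible components are the fibers $\pp^{\tau_P-1}$ over the non-Gorenstein points. We say that $\ww$ is \emph{ample} if $\oo(1)$ is ample on $\ch$ or, equivalently, on $\pp(\ww)$. We say that $V$ \emph{embeds} one of these schemes if it generates $\oo(1)$ there and defines a closed immersion. Set
\[
I:=\ker\big(S\to H^0(\cR)\big),\qquad J:=\ker\big(S\to H^0(\cS)\big).
\]
If $\ww$ is globally generated, there is a morphism $\pp(\ww)\to\pp^{g-1}$. It takes the fiber over $P$ isomorphically to a linear space $\Lambda_P$, and it takes $\ch$ onto the \emph{canonical model} $C'$, whose ideal is $I$.

\medskip
A \emph{decomposition} $C=C_1\cup C_2$ is a partition of the components into two nonempty sets. The curve is \emph{$m$-connected} if the scheme $C_1\cap C_2$ has length $\ell\geq m$ for every decomposition. The dualizing sheaf $\ww_1$ of $C_1$ is the subsheaf of $\ww$ of sections which vanish at the generic points of $C_2$, and similarly for $\ww_2$. The sheaf $\ww_1\oplus\ww_2=(\oo_{C_1}\times\oo_{C_2})^\dagger$ has colength $\ell$ in $\ww$. Let $V_i=H^0(\ww_i)$, and let $n_i$ be the number of connected components of $C_i$. Taking cohomology gives
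\begin{equation}\label{span}
\dim V/(V_1\oplus V_2)=\ell+1-n_1-n_2.
\end{equation}
If $C$ is $m$-connected, the definition applied to each connected component of $C_i$ gives
\begin{equation}\label{conn}
\ell\geq m\cdot\max(n_1,n_2).
\end{equation}

The curve is \emph{hyperelliptic} if it has a finite morphism of degree $2$ to $\pp^1$. It is \emph{rational nearly normal} if its normalization is $\pp^1$ and it has a single singular point $P$, whose maximal ideal $\mm$ is the conductor. In both cases
\begin{equation}\label{pencil}
\text{there is a fractional ideal $A\supset\oo$ with $\deg A\leq2$ and $h^0(A)\geq2$,}
\end{equation}
namely $A=\oo+\oo t$ for a general coordinate $t$ on $\pp^1$.

\begin{lem}\label{rnn}
If $C$ is rational nearly normal, then $J=0$ and $S\to H^0(\cR)$ is onto.
\end{lem}

\begin{proof}
The subsheaf $\mm\ww\subset\ww$ is an $\oo_{\pp^1}$-module, so it lies in $(\oo_{\pp^1})^\dagger=\ww_{\pp^1}$ and has no sections. Hence $V$ injects in $\ww\otimes k(P)$, and $J=0$. Since $\mm$ has colength $g+1$ in $\oo_{\pp^1}$, the line bundle generated by $\ww$ on $\pp^1$ has degree at most $g-1$. So $V=H^0(\oo_{\pp^1}(g-1))$, and $H^0(\ww^n)$ is contained in $H^0(\oo_{\pp^1}(n(g-1)))$, which is the image of $S_n$.
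\end{proof}

\subsection{Linear Syzygies}

Let $d$ denote the Koszul differential. For a nondegenerate closed subscheme $X\subset\pp^{g-1}$ and $s\geq1$, set
\[
K_{s,1}(X):=\{\alpha\in\wedge^sV\otimes V\mid d\alpha\in\wedge^{s-1}V\otimes I_2(X)\}\,/\,d(\wedge^{s+1}V),
\]
where $I_2(X)\subset S_2$ is the space of quadrics through $X$. Let $Q(\alpha)\subset S_2$ be the smallest subspace with $d\alpha\in\wedge^{s-1}V\otimes Q(\alpha)$. As the Koszul complex of $S$ is exact in positive degrees, $Q(\alpha)=0$ if and only if the class of $\alpha$ is zero.

We need three known results. The first is Ghezzi's extension \cite{Gh} of Green's Strong Castelnuovo Lemma.

\begin{thm}[Ghezzi]\label{ghezzi}
Let $g\geq3$ and let $X\subset\pp^{g-1}$ be reduced and nondegenerate, with $K_{g-2,1}(X)\neq0$. Then $X$ lies on a rational normal curve, or on a union $\Pi_1\cup\Pi_2$ of two linear spaces of positive dimensions adding up to $g-1$.
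\end{thm}

It is stated in \cite{Gh} for finite sets. For general $X$, apply it to a finite subset which lies on the same quadrics as $X$, and note that both kinds of variety are intersections of quadrics. Since $X$ is nondegenerate, $\Pi_1\cap\Pi_2$ is a single point.

The second is the Green--Lazarsfeld nonvanishing theorem in its algebraic form; see \cite[App.]{Gr}, \cite{KS} and \cite[Sec.~8B]{E}. A matrix of linear forms is \emph{$1$-generic} if no invertible scalar row and column operations produce a zero entry.

\begin{thm}\label{GL}
If the $2\times2$ minors of a $1$-generic $a\times b$ matrix of linear forms vanish on $X$, with $a,b\geq2$, then $K_{a+b-3,1}(X)\neq0$.
\end{thm}

The third concerns \emph{surfaces of minimal degree}, that is, integral nondegenerate surfaces $\Sigma\subset\pp^{g-1}$ of degree $g-2$, where $g\geq4$; see \cite{EH} and \cite[App.~A2H]{E}. Such a surface is either the Veronese surface, with $g=6$, or a \emph{scroll}, possibly a cone. The scrolls are the varieties defined by the minors of $1$-generic $2\times(g-2)$ matrices. In all cases the ideal of $\Sigma$ is minimally generated by $\binom{g-2}{2}$ quadrics, and $\dim K_{g-3,1}(\Sigma)=g-3$.

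\subsection{Local Invariants}

Let $C$ be integral, and let $R=\oo_P$ have maximal ideal $\mm$ and normalization $\overline R$. Choose $\lambda\in\ww_P$ with $\overline R\ww_P=\overline R\lambda$, and set $W=\ww_P/\lambda$. Then $R\subset W\subset\overline R$, and $W/R$ is minimally generated by $\tau_P-1$ elements. Set $a_n:=\dim W^n/W^{n-1}$, which is zero for large $n$. Following \cite{BF}, $P$ is \emph{almost Gorenstein} if $\mm W\subset R$, and \emph{Kunz} if $a_1=1$. So the Kunz points are the almost Gorenstein points of type $2$.

\begin{lem}\label{local}
\begin{enumerate}[\rm(a)]
\item If $\tau_P=2$, then $\eps_n(P)=a_{n-1}-a_n$ for $n\geq2$, and $\sum_{n\geq3}\eps_n(P)=a_1>0$.
\item If $P$ is almost Gorenstein and $n\geq3$, then $\eps_n(P)=0$, except that $\eps_3(P)=1$ if $P$ is Kunz.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cT=\bigoplus\cT_n$. As $\lambda$ is a nonzerodivisor on $\cR_P$, we have
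\[
\overline{\cT}:=\cT/\lambda\cT=\ker\Big(\Sym_R(W/R)\to R\oplus\textstyle\bigoplus_{n\geq1}W^n/W^{n-1}\Big),
\]
and $\eps_n(P)=\dim\overline{\cT}_n/(W/R)\overline{\cT}_{n-1}$. Also $(W:W^n)=(R:W^{n-1})$, so duality gives $a_2=\dim R/(R:W)$.

In (a), each positive symmetric power of $W/R$ is isomorphic to $R/(R:W)$, and $\overline{\cT}_n$ is an ideal of colength $a_n$ in it. This gives the formula, and also $a_1=a_2$, whence the sum.

In (b) we may assume $\tau_P\geq2$. We have $\mm W\subset R\cap\mm\overline R=\mm$, so $(R:W^n)=\mm$ for all $n\geq1$. Hence $a_2=1$ and $a_n=0$ for $n\geq3$. The pairing $W/R\times W/R\to W^2/W$ is nondegenerate, because $(W:W)=R$. So $\overline{\cT}$ is the ideal of a graded Artinian Gorenstein $k$-algebra with Hilbert function $(1,\tau_P-1,1)$. For $\tau_P=2$ it is generated by one cubic. For $\tau_P\geq3$ it is generated by quadrics, by the symmetry of its minimal resolution.
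\end{proof}

\section{Proof of Theorem \ref{T1}}\label{noether}

\noindent{\bf Step 1: Duality.} In this step $\ww$ is globally generated, and $\cA$ is either $\cS$ or $\cR$. Consider the Koszul complex of sheaves
\[
\cK_{p,q}:=\wedge^pV\otimes\cA_q,\qquad d:\cK_{p,q}\to\cK_{p-1,q+1},
\]
with cycles $\cZ_{p,q}$, boundaries $\cB_{p,q}$ and homology $\cH_{p,q}$. For $q\geq1$ the sheaf $\cH_{p,q}$ vanishes wherever $\ww$ is invertible, so it has finite support. Let $K_{p,q}(\cA)$ be the homology of the complex of global sections. There is a natural map
\[
\rho_{p,q}:K_{p,q}(\cA)\longrightarrow H^0(\cH_{p,q}).
\]

Call $\alpha\in K_{s,1}(C')=K_{s,1}(\cR)$ \emph{locally trivial} if it lies in $d(\wedge^{s+1}V\otimes\oo_P)$ for every $P\in C$. Let $N_s$ be the space of these classes. If $\alpha$ is locally trivial, then $d\alpha$ vanishes in every stalk of $\wedge^{s-1}V\otimes\Sym^2\ww$. Therefore
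\begin{equation}\label{QJ}
Q(\alpha)\subset J\qquad\text{for all }\alpha\in N_s.
\end{equation}

\begin{lem}\label{duality}
Let $0\leq p\leq g-3$ and $s=g-2-p$. Then $\rho_{p,q}$ is surjective for $q=2$ and bijective for $q\geq3$. Moreover, there is an injection
\[
(\ker\rho_{p,2})^*\hookrightarrow K_{s,1}(C'),
\]
whose image is $N_s$ if $\cA=\cR$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{van}
H^1(\cB_{j,q})=H^1(\cZ_{j,q})=0\qquad\text{for }0\leq j\leq g-2,\ q\geq2.
\end{equation}
Since $\cH_{j,q}$ has finite support, it is enough to treat $\cB_{j,q}$. A map $\cB_{j,2}\to\ww$ gives a map $\wedge^{j+1}V\otimes\ww\to\ww$, that is, a linear form $\xi$ on $\wedge^{j+1}V$, which kills $d(\wedge^{j+2}V)$. Suppose $\xi(v_0\wedge\dots\wedge v_j)=1$, and take $v\in V$ outside the span of the $v_i$. Then $\xi$ sends $d(v\wedge v_0\wedge\dots\wedge v_j)$ to $\pm v$ plus a combination of the $v_i$, which is not zero. So $\xi=0$, and $H^1(\cB_{j,2})=0$. In particular $H^1(\cA_2)=H^1(\cB_{0,2})=0$. For $q\geq3$, the sheaf $\cB_{j,q}$ is a quotient of a sum of copies of $\cA_2$. This proves \eqref{van}.

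The sequence $0\to\cB_{p,q}\to\cZ_{p,q}\to\cH_{p,q}\to0$ now shows that $\rho_{p,q}$ is onto for $q\geq2$. Its kernel is
\[
H^0(\cB_{p,q})/dH^0(\cK_{p+1,q-1})=\ker\big(H^1(\cZ_{p+1,q-1})\to H^1(\cK_{p+1,q-1})\big).
\]
For $q\geq3$ this is zero by \eqref{van}. For $q=2$, write $\cZ=\cZ_{p+1,1}$ and dualize to get
\[
(\ker\rho_{p,2})^*=\Hom(\cZ,\ww)\,/\,(\wedge^{p+1}V)^*.
\]

Fix a generator of $\wedge^gV$, so that $(\wedge^jV)^*=\wedge^{g-j}V$. To $\beta:\cZ\to\ww$ associate
\[
\alpha:=\beta\circ d\in\Hom(\wedge^{p+2}V\otimes\oo,\ww)=\wedge^sV\otimes V.
\]
As $\cZ/\cB_{p+1,1}$ is torsion and $\ww$ is torsion free, $\alpha$ determines $\beta$, even locally. A map $b:\wedge^{p+1}V\otimes\ww_P\to\ww_P$ is an element of $\wedge^{s+1}V\otimes\oo_P$, and $b\circ d=\pm db$ under these identifications. Thus $\beta_P$ extends to $\wedge^{p+1}V\otimes\ww_P$ if and only if $\alpha\in d(\wedge^{s+1}V\otimes\oo_P)$. Likewise, $\beta$ comes from $(\wedge^{p+1}V)^*$ if and only if $\alpha\in d(\wedge^{s+1}V)$.

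The obstruction to extending $\beta_P$ lies in $\mathcal{E}xt^1(\cB_{p,2},\ww)_P$, which is zero at smooth points. Hence $d\alpha=0$ in $\wedge^{s-1}V\otimes\ww^2$, and $\beta\mapsto\alpha$ induces the desired injection. If $\cA=\cR$, then $\cB_{p,2}$ is torsion free, so there is no obstruction at any point and $\alpha\in N_s$. Conversely, suppose $\alpha=b_P\circ d$ near each $P$. The restrictions of the $b_P$ to $\cZ$ are determined by $\alpha$, so they glue to a map $\beta$ which yields $\alpha$.
\end{proof}

For $q\geq1$ we have $\cH_{0,q}=0$, and $K_{0,q}(\cA)$ is the cokernel of $V\otimes H^0(\cA_{q-1})\to H^0(\cA_q)$. So the case $p=0$ reads as follows.

\begin{coro}\label{crit}
Let $g\geq3$ and let $\ww$ be globally generated. If $K_{g-2,1}(C')=0$, then $S\to H^0(\cS)$ is onto. If $N_{g-2}=0$, then $S\to H^0(\cR)$ is onto.
\end{coro}

\medskip
\noindent{\bf Step 2: Connectedness.} The next two lemmas are familiar for Gorenstein curves \cite{CFHR} and for integral curves \cite{KM}.

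\begin{lem}\label{gg}
If $C$ is $2$-connected, then $\ww$ is globally generated.
\end{lem}

\begin{proof}
Suppose $V$ does not generate $\ww_P$. Then $V$ lies in a subsheaf $A^\dagger\subset\ww$ with $A/\oo\cong k(P)$, and $h^0(A)=h^1(A^\dagger)=2$. So there is a nonconstant rational function $f$, regular off $P$, with $f\mm_P\subset\oo_P$.

If $P$ is singular, then $\mm_P$ is not invertible, so $f\mm_P\subset\mm_P$. Hence $f$ is regular on the normalization, and is constant on each component. Some polynomial $e$ in $f$ is then an idempotent other than $0$ and $1$. It is regular off $P$ and satisfies $e\mm_P\subset\mm_P$. So it defines a decomposition with $\ell=\dim(\oo+\oo e)/\oo\leq1$, a contradiction.

If $P$ is smooth, then $f$ is a morphism to $\pp^1$ which is an isomorphism on one component $B$ and is constant on the others. As $g>0$, there are others. A connected component of their union meets $B$ in a subscheme of a fiber of $f|_B$, which has length one. This is again a contradiction.
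\end{proof}

\begin{lem}\label{rnc}
If $C$ is $3$-connected and $C'$ lies on a rational normal curve, then $C$ is hyperelliptic or rational nearly normal.
\end{lem}

\begin{proof}
No component $C_1$ of $C$ is mapped to a point. This is clear if $C=C_1$, and otherwise \eqref{span} and \eqref{conn} give $\dim V/V_2\geq\ell-n_2\geq2$. So $V=\lambda\langle1,t,\dots,t^{g-1}\rangle$, where $\lambda$ is nonzero and $t$ is nonconstant on each component. We may choose $t$ with poles at smooth points only.

Let $A=\oo+\oo t$. Then $H^0(A^\dagger)=\lambda\langle1,\dots,t^{g-2}\rangle$. Since $H^0(A)H^0(A^\dagger)\subset V$, we get $H^0(A)=\langle1,t\rangle$. Hence $A/\oo$ has length $2-(g-1)-(1-g)=2$. The smooth points contribute $\deg t$ to this length. If $\deg t=2$, then $t$ is regular at the singular points, and $C$ is hyperelliptic.

If $\deg t=1$, then $C$ is integral with function field $k(t)$, and any subring of $k(t)$ containing $k[t]$ is normal. So there is exactly one singular point $P$, and $\dim A_P/\oo_P=1$. Then $t\mm_P\subset\mm_P$, so $\mm_P$ is an ideal of the normalization $\oo_P[t]$. Thus $C$ is rational nearly normal.
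\end{proof}

\medskip
\noindent{\bf Step 3: Symmetric Powers.} We prove (A).

(i)$\Rightarrow$(ii). For large $n$, the bundle $\oo(n)$ is very ample on $\pp(\ww)$ and its space of sections is $H^0(\Sym^n\ww)$. By (i) this space is spanned by monomials in $V$. So $V$ has no base points, and the morphism it defines becomes a closed immersion when followed by a Veronese map. Hence it is a closed immersion. The same argument on $\ch$ proves the ``only if'' part of (B).

(ii)$\Rightarrow$(iii). By (ii), $V$ maps onto every quotient $T$ of $\ww$ of length at most $2$. Indeed, either $T$ is a quotient of some $\ww\otimes k(P)$, or it is an invertible sheaf on a subscheme of $C$ of length $2$. In the latter case it is the restriction of $\oo(1)$ to a subscheme of $\pp(\ww)$ of length $2$. Taking $T=\ww/A^\dagger$, we find $h^0(A)=h^1(A^\dagger)=1$ for every $A\supset\oo$ of degree at most $2$. So \eqref{pencil} fails. This excludes hyperelliptic and rational nearly normal curves. It also excludes decompositions with $\ell\leq2$, for which $A=\oo_{C_1}\times\oo_{C_2}$ satisfies \eqref{pencil}.

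(iii)$\Rightarrow$(i). By Lemmas \ref{gg} and \ref{rnc}, $\ww$ is globally generated and $C'$ lies on no rational normal curve. In particular $g\geq3$. Suppose (i) fails. By Corollary \ref{crit} and Theorem \ref{ghezzi}, $C'\subset\Pi_1\cup\Pi_2$, where the $\Pi_i$ are proper linear spaces meeting in a point. As $C'$ is nondegenerate, there is a decomposition with $C_i$ mapped into $\Pi_i$. The equations of $\Pi_1$ lie in $V_2$, those of $\Pi_2$ lie in $V_1$, and together they span a hyperplane of $V$. By \eqref{span} we get $\ell\leq n_1+n_2$, which contradicts \eqref{conn} with $m=3$.

\medskip
This proves (A). The map $H^0(\Sym^n\ww)\to H^0(\ww^n)$ is onto, because the torsion has finite support. So (A) and Lemma \ref{rnn} give the last sentence of (B).

\medskip
\noindent{\bf Step 4: Torsion Free Powers.} It remains to assume that $V$ embeds $\ch$ and to show that $S\to H^0(\cR)$ is onto. We use induction on the number of components. Given a decomposition, let $\ch_i\subset\ch$ be the union of the components over $C_i$.

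\smallskip
\emph{Case 1: $C$ is $2$-connected.} If $\ch\cong C'$ is a rational normal curve, then $H^0(\ww^n)\subset H^0(\oo_{C'}(n))$, which is the image of $S_n$, and we are done. Otherwise $g\geq3$, and by Lemma \ref{gg} and Corollary \ref{crit} it suffices to show that $N_{g-2}=0$.

Suppose not. By \eqref{QJ}, Theorem \ref{ghezzi} applies to the reduced image of $\pp(\ww)$. So this image lies in $\Pi_1\cup\Pi_2$, with $\Pi_1\cap\Pi_2$ a point $o$. Take a decomposition with $\ch_i\subset\Pi_i$. Let $P\in C_1\cap C_2$, and let $Z_P$ be the part of the scheme $C_1\cap C_2$ supported at $P$.

The linear space $\Lambda_P$ lies in one of the $\Pi_i$, say in $\Pi_1$. The fiber of $\ch_2\to C_2$ over $P$ embeds in $\Lambda_P\cap\Pi_2\subset\{o\}$, so it is a reduced point. By Nakayama's Lemma, $\ch_2\to C_2$ is an isomorphism near $P$. Thus we may view $Z_P$ inside $\ch_2$, and near $P$ the sheaf $\ww/\ww_1$ is the line bundle $\oo_{\ch_2}(1)$. Its quotient $\ww/(\ww_1\oplus\ww_2)$ is killed by the ideal of $Z_P$ and has the same length as $Z_P$, so it equals $\oo_{Z_P}(1)$. Therefore $V_2$ vanishes on $Z_P$. As $V_2$ contains the equations of $\Pi_1$, the scheme $Z_P$ is mapped into the reduced point $o$.

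Letting $P$ vary, we obtain a subscheme of $\ch$ of length $\ell\geq2$ which is mapped into $o$. This is impossible for an embedding.

\smallskip
\emph{Case 2: there is a decomposition with $C_1\cap C_2$ a reduced point $P$.} Both $C_i$ are connected, and $V=V_1\oplus V_2$ by \eqref{span}. Since $V_2$ vanishes on $\ch_1$, the space $V_1$ embeds $\ch_1$. In particular $C_1$ has genus at least $2$, and $\ww_1$ generates $\oo_{\ch_1}(1)$. So there is a surjective birational morphism from $\ch_1$ to the blowup $B_1$ of $C_1$ along $\ww_1$. The embedding of $\ch_1$ factors through it, so it is an isomorphism and $V_1$ embeds $B_1$. The same holds for $C_2$. By induction, $\Sym^nV_i\to H^0(\ww_i^n)$ is onto. So it suffices to show that
\begin{equation}\label{split}
\ww^n=\ww_1^n\oplus\ww_2^n\qquad\text{for }n\geq2.
\end{equation}

This is clear away from $P$. Let $R=\oo_{C_1,P}$, with maximal ideal $\mm$ and normalization $\overline R$. Take $\lambda\in V_1$ vanishing at no point of $\ch_1$ over $P$, and set $W=(\ww_1)_P/\lambda$ and $U=(\ww/\ww_2)_P/\lambda$. Then $R\subset W\subset U\subset\overline R$ and $\dim U/W=1$, so $\mm U\subset W$. Also $R[U]=R[W]$, since $\ch_1=B_1$. If $W$ were invertible, this ring would be $R$, forcing $U=W$. So $W$ is not invertible, and $\fa:=(R:W)=(W:W^2)$ satisfies $\fa\subset\fa W\subset\mm$.

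It follows that $\fa WU\subset W$, so $\fa U\subset(W:W)=R$. Hence $\fa U\subset R\cap\mm\overline R=\mm$, and $\fa U^2\subset W$. By duality, $U^2\subset(W:\fa)=W^2$. Thus $U^n=W^n$ for all $n\geq2$, which says that the projection of $\ww^n$ to $C_1$ is $\ww_1^n$. The same holds for $C_2$, and \eqref{split} follows. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}\label{petri}

In this section $C$ is integral and nonhyperelliptic, with $g\geq4$. Its \emph{gonality} is the least degree of a torsion free sheaf of rank one with $h^0\geq2$, and $C$ is \emph{trigonal} if this number is $3$.

\medskip
\noindent{\bf Step 1: Local Contribution.} By Theorem \ref{T1} we have $H^0(\cR)=S/I$, so the number of minimal generators of degree $n$ is $\dim K_{1,n-1}(\cR)$. In the same way, the stalk of $\cH_{1,n-1}$ at $P$ is the part of degree $n$ of $\mathfrak b/V\mathfrak b$, where $\mathfrak b=\ker(\oo_P\otimes S\to\cA_P)$. The linear part of $\mathfrak b$ generates the ideal of $\cS_P$. So for $n\geq2$ this stalk is zero if $\cA=\cS$, and is $\cT_n/\ww_P\cT_{n-1}$ if $\cA=\cR$. By Lemma \ref{duality} with $p=1$, the formula of Theorem \ref{T2} reduces to
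\begin{equation}\label{goal}
\dim N_{g-3}=g-3\ \text{ if $C$ is exceptional},\qquad N_{g-3}=0\ \text{ otherwise}.
\end{equation}

If $C$ is rational nearly normal, then $N_{g-3}=0$ by \eqref{QJ} and Lemma \ref{rnn}. Such a curve is not exceptional, since the proof of that lemma shows that its singular point has type at least $g$. So we assume from now on that $C$ is not rational nearly normal. Then $\pp(\ww)\subset\pp^{g-1}$, and the gonality is at least $3$ because \eqref{pencil} fails.

\medskip
\noindent{\bf Step 2: Surfaces of Minimal Degree.} For $Y=C'$ in characteristic zero, the next lemma is Green's $K_{p,1}$ Theorem \cite[Thm.~3.c.1]{Gr}, as refined by Ehbauer \cite{Eh}. We need it in every characteristic and for the scheme $\pp(\ww)$, so we give a proof. The quadrics $q_{ijk}$ below are the ``special quadrics'' of Cavaliere, Rossi and Valla; see \cite[Sec.~2]{Gh}.

\begin{lem}\label{kp1}
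Let $Y=\pp(\ww)$, or let $Y=C'$ and assume $\deg C'\geq g+1$. If $K_{g-3,1}(Y)\neq0$, then $Y$ is a subscheme of a surface $\Sigma$ of minimal degree, and $K_{g-3,1}(Y)=K_{g-3,1}(\Sigma)$.
\end{lem}

\begin{proof}
Let $r=g-2$ and take general points $e_0,\dots,e_r\in C'$. They span a general hyperplane $H=\{\lambda=0\}$, and they are reduced isolated points of $Y\cap H$. Let $Y_0$ be the rest of the scheme $Y\cap H$. We claim that $Y_0$ is infinite or has length at least $2$. For $Y=C'$ this is the assumption on the degree. For $Y=\pp(\ww)$ we have $Y\cap H=\pp(\ww/\lambda\oo)$. This has length $2g-2\geq g+1$ if $\ww/\lambda\oo$ is locally cyclic, and is infinite otherwise.

Take a nonzero class $\alpha\in K_{g-3,1}(Y)$. Identify $\wedge^{g-j}V$ with $(\wedge^jV)^*$, so that $\alpha$ is a map $\wedge^3V\to V$. Then $Q(\alpha)$ is the image of the map $q:\wedge^4V\to S_2$ given by
\[
q(a,b,c,e)=a\,\alpha(b,c,e)-b\,\alpha(a,c,e)+c\,\alpha(a,b,e)-e\,\alpha(a,b,c).
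\]
For $\mu\in V$ let $q_\mu:=q(\mu\wedge\,\cdot\,):\wedge^3V\to S_2$. As $\lambda$ is general, $q_\lambda$ has maximal rank among the $q_\mu$, and in particular it is nonzero. Restriction to $H$ is injective on $Q(\alpha)$, since $C'$ lies on no reducible quadric.

\smallskip
\emph{The image of $q_\lambda$.} Choose $x_0,\dots,x_r\in V$ restricting to coordinates on $H$ for which the $e_i$ are the coordinate points. Set $[x_i,x_j]:=\alpha(\lambda,x_i,x_j)|_H$. The restriction of $\im q_\lambda$ to $H$ is spanned by the quadrics
\[
q_{ijk}:=-q(\lambda,x_i,x_j,x_k)|_H=x_i[x_j,x_k]+x_j[x_k,x_i]+x_k[x_i,x_j].
\]
Evaluating at $e_i$ shows that $[x_j,x_k]$ vanishes at $e_i$ for all $i\neq j,k$. So $[x_j,x_k]\in\langle x_j,x_k\rangle$, and
\[
q_{ijk}=c_{ij}^k\,x_ix_j+c_{jk}^i\,x_jx_k+c_{ki}^j\,x_kx_i.
\]
The conditions $c_{ij}^k\neq0$ are open conditions on $(e_0,\dots,e_r)$ in the irreducible variety $(C')^{r+1}$, and reordering the points permutes them transitively. One of them holds, as $q_\lambda\neq0$. So for general points all of them hold.

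Consequently, a point of $Y\cap H$ with two nonzero coordinates has all its coordinates nonzero. That is, $Y_0$ lies in the torus of $H$. In the coordinates $y_i=1/x_i$ on the torus, the equations $q_{ijk}=0$ become
\[
c_{ij}^k\,y_k+c_{jk}^i\,y_i+c_{ki}^j\,y_j=0.
\]
On the linear space they define, any two of the $y_i$ determine the others. This space contains $Y_0$, so it is a line, it is spanned by $Y_0$, and the $y_i$ are pairwise independent on it. In the coordinates $x_i=\prod_{j\neq i}y_j$ the line becomes a rational normal curve $\Gamma_H\subset H$, which does not depend on $\alpha$. The $q_{ijk}$ vanish on $\Gamma_H$, and the $\binom r2$ quadrics $q_{0jk}$ with $0<j<k$ are independent. As $\dim I_2(\Gamma_H)=\binom r2$, restriction maps $\im q_\lambda$ isomorphically onto $I_2(\Gamma_H)$.

\smallskip
\emph{The image of $q_\lambda$ is all of $Q(\alpha)$.} For every $\mu\in V$ we have $q_\mu(\ker q_\lambda)\subset\im q_\lambda$, since otherwise $q_\lambda+cq_\mu$ would have larger rank than $q_\lambda$ for general $c\in k$. Take four distinct indices $i,j,k,l$. The quadrics $q_{ijk},q_{ijl},q_{ikl},q_{jkl}$ involve only $x_i,x_j,x_k,x_l$, and they vanish on the twisted cubic obtained by projecting $\Gamma_H$ to these coordinates. So they are dependent, and $\ker q_\lambda$ contains a nonzero $\theta\in\wedge^3\langle x_i,x_j,x_k,x_l\rangle$. Choose $\mu$ with $\mu\wedge\theta=x_i\wedge x_j\wedge x_k\wedge x_l$. Then $q(x_i,x_j,x_k,x_l)=q_\mu(\theta)\in\im q_\lambda$, as required.

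\smallskip
\emph{Conclusion.} We have shown that $\dim Q(\alpha)=\binom r2$, and that the zero scheme of $Q(\alpha)$ meets a general hyperplane $H$ exactly in $\Gamma_H$. So this scheme has a single irreducible component of positive dimension, which is a surface $\Sigma$ of degree $r$. It contains $C'$, so it is a surface of minimal degree. By dimension, $Q(\alpha)=I_2(\Sigma)$, and therefore $Y\subset\Sigma$. Finally, $\Sigma$ does not depend on $\alpha$, since $\Sigma\cap H=\Gamma_H$ does not.
\end{proof}

\begin{lem}\label{scroll}
The following are equivalent: {\rm(a)} $C$ is trigonal; {\rm(b)} $C'$ lies on a scroll; {\rm(c)} some fractional ideal $A$ has $h^0(A)\geq2$ and $h^1(A)\geq g-2$.
\end{lem}

\begin{proof}
If (a) holds, two sections of a sheaf of degree $3$ generate a sheaf $A=\oo+\oo t$. As the gonality is $3$, we have $\deg A=3$ and $h^0(A)=2$, so $h^0(A^\dagger)=g-2$. For a basis $(b_j)$ of $H^0(A^\dagger)$, the matrix with rows $(b_j)$ and $(tb_j)$ is $1$-generic and has rank one on $C'$. This gives (b). If (b) holds, the matrix of the scroll has this form on $C'$ for some nonconstant $t$, and $A=\oo+\oo t$ satisfies (c). If (c) holds, subtract $h^0(A)-2$ general points from $A$. The resulting sheaf has $h^0=2$ and $h^1\geq g-2$, hence degree at most $3$.
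\end{proof}

\medskip
\noindent{\bf Step 3: Global Contribution.} We prove \eqref{goal}. By \eqref{QJ},
\begin{equation}\label{chain}
N_{g-3}\subset K_{g-3,1}(\pp(\ww))\subset K_{g-3,1}(C').
\end{equation}

Suppose $N_{g-3}\neq0$. By Lemma \ref{kp1}, $\pp(\ww)$ lies on a surface $\Sigma$ of minimal degree. As $\Sigma$ contains every $\Lambda_P$ and contains no plane, all types are at most $2$. If $\Sigma$ is a scroll, then $C$ is trigonal by Lemma \ref{scroll}. If $\Sigma$ is the Veronese surface, it contains no line, so $C$ is Gorenstein. Then $C\cong C'$ is a plane curve of genus $6$, that is, a quintic. In both cases $C$ is exceptional.

Conversely, let $C$ be exceptional. Then $C'$ lies on a scroll or on the Veronese surface, so $K_{g-3,1}(C')\neq0$. We claim that $\cH_{s,1}=0$ for all $s$ when $\cA=\cR$. Since $\tau_P\leq2$, the module $V\otimes\oo_P$ has a basis in which two elements map to generators $u,v$ of $\ww_P$ and the others map to zero. So the Koszul complex at $P$ is a sum of homologically shifted copies of the Koszul complex of $u,v$ on $\cR_P$. It is enough to see that the latter is exact at its three terms with coefficients in $\ww_P$. At the two ends this holds because $u,v$ generate $\ww_P$ and $\cR_P$ is a domain. In the middle, let $ua+vb=0$ with $a,b\in\ww_P$. Then $(a,b)=c\,(v,-u)$ for a rational function $c$ with $c\,\ww_P\subset\ww_P$. So $c\in\oo_P$, and the claim follows.

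Thus every class is locally trivial, and the three spaces in \eqref{chain} are equal and nonzero. By Lemma \ref{kp1} their dimension is $g-3$. This proves \eqref{goal}.

The last assertion of Theorem \ref{T2} follows from the formula. Indeed, by Lemma \ref{local}(a), an exceptional curve with $\eps_n(P)=0$ for all $P$ and all $n\geq3$ is Gorenstein. \qed

\medskip
Combining Theorem \ref{T2} with Lemma \ref{local}(b) gives the following.

\begin{coro}\label{almost}
Let $C$ be integral and nonhyperelliptic, with $g\geq4$ and only almost Gorenstein points. Then $I$ is generated by quadrics and cubics. The number of cubics needed is the number of Kunz points, plus $g-3$ if $C$ is exceptional. So quadrics suffice unless $C$ is trigonal and Gorenstein, is a plane quintic, or has a Kunz point.
\end{coro}

If $C'$ is linearly normal, then $C$ has at most one non-Gorenstein point, and that point is almost Gorenstein \cite[Thm.~5.10]{KM}. So the corollary covers the case proposed in \cite{FGMS}.

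\begin{exa}\label{example}
Let $e\geq4$. Let $C$ be the rational curve whose only singularity is the monomial one at $t=0$ with semigroup $\{0\}\cup[e,2e-3]\cup[2e,\infty)$. Then $g=e+1$ and $W=R+Rt$, so the type is $2$. The sheaf $\oo+\oo t$ has degree $3$, so $C$ is exceptional. For $n\geq2$, the exponents of $W^n$ are $[0,n]\cup[e,\infty)$. Hence $a_1=a_2=2$, $a_3=\dots=a_{e-1}=1$ and $a_e=0$. By Lemma \ref{local}(a) and Theorem \ref{T2}, $I$ is minimally generated by quadrics, $g-2$ cubics, and one form of degree $g-1$.

The pencil in this example has a base point, and this makes no difference in Theorem \ref{T2}. The same happens for the Kunz semigroup $\{0\}\cup[g,2g-3]\cup[2g-1,\infty)$, for which $g-2$ cubics are needed. For $g\geq5$ these curves should therefore be excluded from \cite[Thm.~2(ii)]{FGMS}, which lists two cubics.
\end{exa}

\section{Characterizing Curves of Clifford Index One}\label{clifford}

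Let $C$ be integral with $g\geq4$. Its \emph{Clifford index} $\cliff(C)$ is the minimum of
\[
\deg A-2(h^0(A)-1)=g+1-h^0(A)-h^1(A)
\]
over the fractional ideals $A$ with $h^0(A)\geq2$ and $h^1(A)\geq2$. Green's conjecture predicts, for smooth curves, that $K_{p,2}=0$ if and only if $p<\cliff(C)$. For the algebra $\cR$ this fails at $p=0$ because of rational nearly normal curves \cite{GM}, and at $p=1$ because of Kunz curves \cite{FGMS}. We show that both failures disappear for $\cS$.

If $A$ is as above, the product $H^0(A)\otimes H^0(A^\dagger)\to V$ gives a $1$-generic matrix of rank one on $C'$. Applying Theorem \ref{GL} to a submatrix, we get
\begin{equation}\label{nonvan}
\cliff(C)\leq p\ \Longrightarrow\ K_{g-2-p,1}(C')\neq0\qquad(p=0,1).
\end{equation}
Together with Theorem \ref{ghezzi}, Lemma \ref{rnc} and \eqref{pencil}, the case $p=0$ recovers the fact \cite[App.]{EKS} that $\cliff(C)>0$ if and only if $C$ is neither hyperelliptic nor rational nearly normal. So Theorem \ref{T1}(A) says that \emph{$H^0(\cS)$ is generated in degree one if and only if $\cliff(C)>0$}. The next level is the following.

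\begin{thm}
Let $C$ be integral, with $g\geq4$ and $\cliff(C)>0$. Then $J$ is generated by quadrics and cubics, and the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $J$ is not generated by quadrics, that is, $K_{1,2}(\cS)\neq0$;
\item $K_{g-3,1}(C')\neq0$;
\item $C$ is trigonal, or $g=6$ and $C'$ lies on a Veronese surface;
\item $\cliff(C)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $H^0(\cS)=S/J$, and we saw in Step 1 of Section \ref{petri} that $\cH_{1,q}=0$ for $\cA=\cS$ and $q\geq1$. So Lemma \ref{duality} gives the first assertion and (i)$\Rightarrow$(ii). The implication (iv)$\Rightarrow$(ii) is \eqref{nonvan}.

\smallskip
(ii)$\Rightarrow$(iii). If $\deg C'\geq g+1$, apply Lemmas \ref{kp1} and \ref{scroll}. We show that $C$ is trigonal whenever $\deg C'\leq g$. Let $L$ be the pullback of $\oo_{C'}(1)$ to the normalization, let $\bar g$ be the genus of the normalization, and let $c$ be the codimension of $V$ in $H^0(L)$. By Clifford's Theorem $L$ is nonspecial, so $\bar g+c\leq1$. Take a function $t$ with polar divisor $D$ of degree $\bar g+1$. The sections $b\in H^0(L(-D))$ with $b,tb\in V$ form a space of dimension at least $(g+c)-(\bar g+1)-2c\geq g-2$. So $\oo+\oo t$ satisfies Lemma \ref{scroll}(c).

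\smallskip
(iii)$\Rightarrow$(i) and (iv). The zero set of $J$ is $\pp(\ww)$, which coincides with $C'$ near every smooth point of $C$. So for (i) it is enough to find a line or a conic, passing through a smooth point of $C$, on which $J_2$ vanishes.

Suppose $C$ is trigonal. Take $A=\oo+\oo t$ of degree $3$, with the poles of $t$ at smooth points. Then $h^0(A)=2$ and $h^1(A)=g-2$, which gives (iv). The sheaf $T=\ww/A^\dagger$ has length $3$, and its support contains a smooth point. Its nonzero stalks have simple socle, being dual to the cyclic modules $A_P/\oo_P$. At singular points they have length at most $2$, so all of them are cyclic. Hence $\pp(T)\subset\pp(\ww)$ has length $3$. It lies on the line defined by $H^0(A^\dagger)$, so $J_2$ vanishes on that line.

Suppose $C$ is not trigonal. Then $g=6$, and $C'$ is the Veronese image of a plane curve of degree $e$. Here $e\geq4$, since $\deg C'\geq g+1$ by the above. Write $V=\lambda\langle1,x,y,x^2,xy,y^2\rangle$, with a general line at infinity, and set $A=\oo+\oo x+\oo y$. Then $h^0(A)\geq3$, and $H^0(A^\dagger)=\lambda\langle1,x,y\rangle$ by Lemma \ref{scroll}. This gives (iv), and also $\deg A\geq5$.

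Let $\Pi$ be the plane defined by $H^0(A^\dagger)$. There is a point of $\pp(\ww)\cap\Pi$ over each point of the support of $\ww/A^\dagger$. The smooth points of this support are the $e$ points at infinity. Each of them contributes length one, and they lie on a smooth conic in $\Pi$. As $\deg A\geq5$, the set $\pp(\ww)\cap\Pi$ contains four of these points and a fifth point. Exactly one conic passes through the five, and $J_2$ vanishes on it.
\end{proof}

\end{document}
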